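\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rp}{{]0,\infty[}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\App}{\mathcal A^{++}}
\newcommand{\Bpp}{\mathcal B^{++}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[]{Isomorphisms of Kubo-Ando means on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Kubo-Ando means as abstract binary operations on the positive definite cones of unital $C^*$-algebras, and assume no continuity of the maps between them. On a non-commutative algebra, two means are isomorphic only if they are equal or adjoint to each other. Every nontrivial mean except the weighted geometric ones determines the algebra up to Jordan *-isomorphism, and we describe all its isomorphisms. For the weighted geometric means, we prove that isomorphisms are continuous modulo the center, and we describe them on prime algebras. For means other than the power means, we determine all homomorphisms. Three questions of Moln\'ar on the arithmetic and harmonic means are answered along the way.
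\end{abstract}

\maketitle

\section{Introduction}

A mean is, among other things, a binary operation, and one may ask how much of the mean can be recovered from this operation. For numbers, rather little can be: a change of variable turns any power mean into the arithmetic mean. Moln\'ar found in \cite{M19} that operator means are more rigid. On the algebra $B(H)$ of all bounded operators on a Hilbert space of dimension at least 2, only the arithmetic and the harmonic mean, among the symmetric Kubo-Ando means, can be injectively transformed into the arithmetic mean. On a non-commutative $C^*$-algebra, no scalar change of variable turns the geometric mean into another Kubo-Ando mean. He asked which of his results on $B(H)$ remain true in $C^*$-algebras.

Behind these results lies a general problem: \emph{given two Kubo-Ando means on two $C^*$-algebras, when are they isomorphic, and what are the isomorphisms?} This is the subject of the present paper.

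We begin with notation. Throughout, $\A,\B$ are nonzero unital $C^*$-algebras, $\A_s$ is the self-adjoint part of $\A$, and $\App$ is the set of its positive invertible elements. We write $X\circ Y=(XY+YX)/2$ and $(\ad X)(Y)=[X,Y]=XY-YX$. For self-adjoint $Y$ and arbitrary $X$ we have
\begin{equation}\label{E:KS}
[[X,Y],Y]=0\ \Longrightarrow\ [X,Y]=0,
\end{equation}
since the bounded function $t\mapsto e^{itY}Xe^{-itY}$ is then affine. In particular, $\A$ is commutative if $[[X,Y],Z]=0$ for all $X,Y,Z\in\A_s$.

By \cite{KA}, the Kubo-Ando means are the operations
\[
A\sigma B=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2},\qquad
f(t)=\int_{[0,1]}\frac{t}{(1-s)t+s}\,d\mu(s),
\]
where $\mu$ is a probability measure. They are monotone in both variables, and $C(A\sigma B)C^*=(CAC^*)\sigma(CBC^*)$ for invertible $C$. The adjoint of $\sigma$ is the mean $A\sigma^*B=(A^{-1}\sigma B^{-1})^{-1}$. \emph{Below, ``mean'' stands for a Kubo-Ando mean other than the two trivial ones, $A\sigma B=A$ and $A\sigma B=B$.} The scalar function $(s,t)\mapsto s\sigma t$ is then real analytic with positive partial derivatives, and $s\sigma t$ lies strictly between $s$ and $t$ if $s\ne t$.

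We define the \emph{weight} and the \emph{exponent} of $\sigma$ by
\[
\alpha=f'(1)\in{]0,1[},\qquad p=1+\frac{f''(1)}{\alpha(1-\alpha)}.
\]
We have $\alpha=\int s\,d\mu$, $f''(1)=-2\int s(1-s)\,d\mu$ and $\alpha^2\le\int s^2\,d\mu\le\alpha$. Hence $-1\le p\le1$, and $p=1$, respectively $p=-1$, holds only for the weighted arithmetic, respectively harmonic, means. We call $\sigma$ a \emph{power mean} if $f(t)=(1-\alpha+\alpha t^p)^{1/p}$. This includes, for $p=0$, the weighted geometric mean $f(t)=t^\alpha$. The letter $\tau$ always denotes a second mean, with representing function $g$, weight $\beta$ and exponent $q$.

A \emph{morphism} from $\sigma$ to $\tau$ is any map $\phi:\App\to\Bpp$ such that
\[
\phi(A\sigma B)=\phi(A)\,\tau\,\phi(B),\quad A,B\in\App.
\]
It is \emph{unital} if $\phi(I)=I$. For every morphism $\phi$ and every $A\in\App$, the map
\[
\phi_A(X)=\phi(A)^{-1/2}\phi(A^{1/2}XA^{1/2})\phi(A)^{-1/2}
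\]
is a unital morphism, so unitality is only a normalization. Inversion is a bijective morphism from $\sigma$ to $\sigma^*$. A unital Jordan *-homomorphism preserves the products $XYX$ and $[[X,Y],Z]$ and the continuous function calculus on $\A_s$, so it is a morphism from $\sigma$ to $\sigma$.

Let us recall what is known about morphisms. On the positive \emph{semidefinite} cone of $B(H)$, where rank-one projections are available, Moln\'ar described the automorphisms of the geometric mean \cite{M09} and of a large class of symmetric means \cite{M11}. On positive definite cones, the structure theorems known to us concern power means only. The arithmetic and harmonic means on $C^*$-algebras, and the continuous isomorphisms of the geometric mean on von Neumann factors, are treated in \cite{M17}. The other symmetric power means are treated in \cite{M20}, and their scalar valued morphisms in \cite{M21,SV}. The results below cover all means and all pairs of means, without any regularity assumption.

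Our proofs borrow several ideas. The Koenigs function of a mean, and the affine connection attached to it, appear in the work of P\'alfia \cite{P12,P13}. The passage from local boundedness to continuity is modeled on the Bernstein-Doetsch theorem \cite{BD}. The use of divisible subspaces to control discontinuous intertwining maps goes back to Johnson \cite{J}.

\section{Results}

Our main result is the following.

\begin{theorem}\label{T:main}
Let $\phi:\App\to\Bpp$ be a bijective morphism from $\sigma$ to $\tau$.
\begin{itemize}
\item[(i)] If $\A$ is non-commutative, then $\tau=\sigma$ or $\tau=\sigma^*$.
\item[(ii)] If $\sigma$ is not a weighted geometric mean, then $\phi$ is continuous and $\A,\B$ are Jordan *-isomorphic.
\item[(iii)] If $\sigma$ is not a weighted geometric mean and $\tau=\sigma$, then
\begin{equation}\label{E:main}
\phi(A)=C\bigl(EJ(A)+(I-E)J(A)^{-1}\bigr)C,\quad A\in\App,
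\end{equation}
where $C\in\Bpp$, $J:\A\to\B$ is a Jordan *-isomorphism, and $E\in\B$ is a central projection which equals $I$ unless $\sigma=\sigma^*$.
\end{itemize}
\end{theorem}

Conversely, every map described in (iii) is clearly a bijective morphism. The case $\tau=\sigma^*$ reduces to (iii) by inversion. A symmetric mean with $\sigma=\sigma^*$ is the geometric mean. So for every other symmetric mean, for instance the logarithmic mean, the isomorphisms are exactly the maps $A\mapsto CJ(A)C$.

The geometric mean is a true exception. If $a:\R\to\R$ is a discontinuous additive function and $t\mapsto t+a(nt)$ is bijective, then $A\mapsto e^{a(\log\det A)}A$ is a discontinuous automorphism of this mean on the $n\times n$ matrices. Theorem \ref{T:geo} will show that such behavior is confined to the center.

The proof of Theorem \ref{T:main} rests on several statements about morphisms which need not be bijective. First we introduce a coordinate adapted to $\sigma$. The iterates $f^{[n]}$ of $f$ converge pointwise to the fixed point $1$. By Koenigs' classical linearization theorem, the limit
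\[
k_\sigma(t)=\lim_{n\to\infty}\alpha^{-n}\bigl(f^{[n]}(t)-1\bigr)
\]
exists and is analytic near $1$, and
\begin{equation}\label{E:koenigs}
k_\sigma(f(t))=\alpha k_\sigma(t),\qquad k_\sigma(1)=0,\qquad k_\sigma'(1)=1.
\end{equation}
Iterating this equation shows that $k_\sigma$ exists and is real analytic on $\Rp$, with $k_\sigma'>0$. Differentiating it twice gives $k_\sigma''(1)=p-1$. If a function $h$ is differentiable at $1$ and $h(f(t))=\alpha h(t)$, then $h(t)=\alpha^{-n}h(f^{[n]}(t))\to h'(1)k_\sigma(t)$, so
\begin{equation}\label{E:unique}
h=h'(1)k_\sigma.
\end{equation}
Put $L_p(t)=(t^p-1)/p$ and $L_0=\log$. By \eqref{E:koenigs} and \eqref{E:unique}, $\sigma$ is a power mean if and only if $k_\sigma=L_p$. Thus, in the Taylor expansions
\[
k_\sigma(L_p^{-1}(u))=u+\sum_{n\ge2}a_nu^n,\qquad
k_\tau(L_q^{-1}(u))=u+\sum_{n\ge2}b_nu^n,
\]
all $a_n$ vanish exactly when $\sigma$ is a power mean, and likewise for $b_n$ and $\tau$.

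\begin{proposition}\label{P:cont}
Suppose that $\sigma$ is not a power mean, or that $\tau$ is a power mean with $q\neq0$. Then every morphism $\phi$ from $\sigma$ to $\tau$ is continuous.
\end{proposition}

\begin{proof}
We first show that $\phi$ is continuous provided that $\phi\ge cI$ on a nonempty open set for some $c>0$. Passing to $\phi_A$ with $A$ in this set, we may assume that $\phi$ is unital and $\phi\ge cI$ on an open neighborhood $\mathcal U$ of $I$. Then
\begin{equation}\label{E:fg}
\phi(f(X))=g(\phi(X)),\quad X\in\App.
\end{equation}
The map $X\mapsto f(X)$ is a homeomorphism of $\App$ onto an open subset. Hence $f^{[n]}(\mathcal U)$ is a neighborhood of $I$, and on it $\phi\ge g^{[n]}(c)I$. Therefore, for each $0<\varepsilon<1$, we have $\phi\ge(1-\varepsilon)I$ near $I$.

For $X$ near $I$, the element $X'=Xf^{-1}(X^{-1})$ is also near $I$, and $X\sigma X'=I$. So $\phi(X)\,\tau\,((1-\varepsilon)I)\le I$, which gives $\|\phi(X)\|\,\tau\,(1-\varepsilon)\le1$. Given $\eta>0$, choose $\varepsilon$ with $(1+\eta)\,\tau\,(1-\varepsilon)>1$. We obtain $\phi\le(1+\eta)I$ near $I$. Thus $\phi$ is continuous at $I$ and, by the same argument, at every point of $\mathcal U$. Any point of $\App$ is sent into $\mathcal U$ by some $f^{[n]}$, and $\phi(X)=(g^{[n]})^{-1}(\phi(f^{[n]}(X)))$. So $\phi$ is continuous everywhere.

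It remains to find such a lower bound for a unital morphism $\phi$. If $\tau$ is a power mean with $q>0$, then $g\ge(1-\beta)^{1/q}$, and \eqref{E:fg} gives the bound on $f(\App)$. The case $q<0$ follows by inversion.

Suppose now that $\sigma$ is not a power mean. For $t$ near $1$, the equation $s(t)\,\sigma\,(t\sigma1)=1$ defines an analytic function $s$ with $s(1)=1$ and $s'(1)=-\alpha$. For $y>0$ put
\[
h_y(t)=s(t)\,\sigma\,(t\sigma y).
\]
We claim that $h_y'(1)\ne0$ for some $y$. Write $k=k_\sigma$ and $m(y)=f(y)-yf'(y)$. Then
\[
h_y'(1)=-\alpha\, m(f(y))+f'(f(y))\,m(y).
\]
Assume that this vanishes for all $y$. Since $k'(f(y))f'(y)=\alpha k'(y)$, the function $w=k'm/f'$ then satisfies $w(f(y))=w(y)$. It is therefore the constant $w(1)=(1-\alpha)/\alpha$. On the other hand,
\[
w(y)=\alpha^{-1}f(y)k'(f(y))-yk'(y).
\]
Hence $h(y)=yk'(y)-1$ satisfies $h(f(y))=\alpha h(y)$, and \eqref{E:unique} yields $yk'(y)=1+pk(y)$. Together with $k(1)=0$ this gives $k=L_p$, a contradiction.

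Fix $y$ with $h_y'(1)\ne0$, and choose $0<c\le1$ with $\phi(yI)\ge cI$. For $X$ near $I$, the monotonicity and homogeneity of $\tau$ give
\[
\phi(h_y(X))=\phi(s(X))\,\tau\,\bigl(\phi(X)\,\tau\,\phi(yI)\bigr)
\ge c\,\Bigl(\phi(s(X))\,\tau\,\bigl(\phi(X)\,\tau\,\phi(I)\bigr)\Bigr)=cI.
\]
As $h_y$ is invertible near $1$, the elements $h_y(X)$ fill a nonempty open set.
\end{proof}

Next we linearize continuous morphisms.

\begin{proposition}\label{P:lin}
A continuous unital morphism $\phi$ from $\sigma$ to $\tau$ is real analytic, and its derivative $T=D\phi(I):\A_s\to\B_s$ satisfies
\begin{equation}\label{E:lin}
k_\tau(\phi(A))=T(k_\sigma(A)),\quad A\in\App.
\end{equation}
If $\phi$ is not constant, then $\alpha=\beta$. For $X,Y,Z\in\A_s$ and $n\ge2$ we have
\begin{gather}
D^2\phi(I)(X,Y)=(1-q)\,TX\circ TY-(1-p)\,T(X\circ Y),\label{E:hess}\\
(1-p^2)\,T[[X,Y],Z]=(1-q^2)\,[[TX,TY],TZ],\label{E:curv}\\
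a_nT(X^n)=b_n(TX)^n.\label{E:pow}
\end{gather}
\end{proposition}

\begin{proof}
The set $\Omega=k_\sigma(\App)$ consists of the self-adjoint elements with spectrum in the interval $k_\sigma(\Rp)$, so it is an open convex neighborhood of $0$. For $U,V\in\Omega$ put
\[
F(U)=k_\tau(\phi(k_\sigma^{-1}(U))),\qquad
m_\sigma(U,V)=k_\sigma\bigl(k_\sigma^{-1}(U)\,\sigma\,k_\sigma^{-1}(V)\bigr),
\]
and define $m_\tau$ similarly. Then $F(0)=0$, $F(\alpha U)=\beta F(U)$ and $F(m_\sigma(U,V))=m_\tau(F(U),F(V))$. The derivative of $m_\sigma$ at $(0,0)$ is $(U,V)\mapsto(1-\alpha)U+\alpha V$. Hence, for large $n$, the element $\alpha^{-n}m_\sigma(\alpha^nU,\alpha^nV)$ lies in $\Omega$, and
\[
F\bigl(\alpha^{-n}m_\sigma(\alpha^nU,\alpha^nV)\bigr)=\beta^{-n}m_\tau\bigl(\beta^nF(U),\beta^nF(V)\bigr).
\]
In the limit we get
\[
F((1-\alpha)U+\alpha V)=(1-\beta)F(U)+\beta F(V)=F((1-\alpha)U)+F(\alpha V).
\]
So $F$ is additive and continuous near $0$, and it agrees there with a bounded linear map $T$. We have $F(U)=\beta^{-n}T(\alpha^nU)$ for large $n$. Therefore either $T=0$ and $F=0$, or $\alpha=\beta$ and $F=T$ on $\Omega$. This proves \eqref{E:lin}, and shows that $\phi$ is analytic near $I$ with derivative $T$. The second order terms of \eqref{E:lin} give \eqref{E:hess}.

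Apply all this to the maps $\phi_A$. We find that $\phi$ is analytic everywhere, and
\begin{equation}\label{E:conn}
D^2\phi(A)(X,Y)=\Gamma'_{\phi(A)}\bigl(D\phi(A)X,D\phi(A)Y\bigr)-D\phi(A)\Gamma_A(X,Y).
\end{equation}
Here $\Gamma_A(X,Y)=\frac{1-p}2(XA^{-1}Y+YA^{-1}X)$, and $\Gamma'$ is defined in the same way with $q$. Differentiate \eqref{E:conn} at $A=I$ in the direction $Z$, and eliminate the second derivatives by \eqref{E:conn}. The result must be symmetric in $X,Z$. The terms containing both $\Gamma$ and $\Gamma'$ have a symmetric sum, and we are left with the usual curvature identity $T(R(X,Z)Y)=R'(TX,TZ)TY$. In it,
\[
\begin{aligned}
R(X,Z)Y&=\partial_Z\Gamma(X,Y)-\partial_X\Gamma(Z,Y)+\Gamma_I(X,\Gamma_I(Z,Y))-\Gamma_I(Z,\Gamma_I(X,Y))\\
&=\Bigl(-\frac{1-p}2+\frac{(1-p)^2}4\Bigr)[[X,Z],Y]=-\frac{1-p^2}4[[X,Z],Y],
\end{aligned}
\]
and similarly for $R'$. This is \eqref{E:curv}.

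Finally, $\gamma(s)=L_p^{-1}(sX)$ solves $\gamma''=\Gamma_\gamma(\gamma',\gamma')$ with $\gamma(0)=I$, $\gamma'(0)=X$. By \eqref{E:conn}, the curve $\phi(\gamma(s))$ solves the corresponding equation for $\Gamma'$. By uniqueness of solutions, $\phi(L_p^{-1}(sX))=L_q^{-1}(sTX)$ for small $s$. Insert this into \eqref{E:lin} and compare the coefficients of $s^n$ to obtain \eqref{E:pow}.
\end{proof}

This already shows that Theorems 8 and 9 and Corollary 10 of \cite{M19} hold in every non-commutative $C^*$-algebra, as was asked at the end of that paper.

\begin{corollary}\label{C:medial}
Let $\A$ be non-commutative. Each of the following conditions implies that $\sigma$ is a weighted arithmetic or a weighted harmonic mean:
\begin{itemize}
\item[(i)] $A\sigma(I\sigma B)=(A\sigma I)\sigma(A\sigma B)$ for all $A,B\in\App$;
\item[(ii)] some injective map $\phi$ from $\App$ into a uniquely 2-divisible commutative semigroup satisfies $\phi(A\sigma B)=(\phi(A)+\phi(B))/2$;
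\item[(iii)] $\sigma$ is symmetric, and $A\diamond B=\phi(A\sigma B)$ is associative for some injective map $\phi:\App\to\App$.
\end{itemize}
\end{corollary}

\begin{proof}
After a congruence by $A^{-1/2}$, condition (i) says that $X\mapsto f(X)$ is a morphism from $\sigma$ to $\sigma$. Its derivative at $I$ is multiplication by $\alpha$. So \eqref{E:curv} gives $(1-p^2)(\alpha-\alpha^3)=0$, that is, $p=\pm1$.

Condition (i) is a special case of the medial law
\[
(A\sigma B)\sigma(C\sigma D)=(A\sigma C)\sigma(B\sigma D),
\]
which clearly follows from (ii). Under (iii), the operation $\diamond$ is commutative and associative, and $\phi(A)=A\diamond A$. Hence $\phi(A\diamond B)=\phi(A)\diamond\phi(B)$, and $\phi(\phi((A\sigma B)\sigma(C\sigma D)))=A\diamond B\diamond C\diamond D$. The medial law follows again.
\end{proof}

Outside the class of power means we can now list all morphisms.

\begin{theorem}\label{T:nonpower}
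Suppose that at least one of $\sigma,\tau$ is not a power mean, and let $\phi:\App\to\Bpp$ be a non-constant unital morphism. Then neither mean is a power mean, and
\begin{equation}\label{E:nonpower}
\phi(A)=J_+(A^r)+J_-(A^{-r})+I-J_+(I)-J_-(I),\quad A\in\App,
\end{equation}
where $r>0$ and $J_\pm:\A\to\B$ are Jordan *-homomorphisms such that
\begin{itemize}
\item[(a)] $J_+(I)J_-(I)=0$;
\item[(b)] $g(t^{\pm r})=f(t)^{\pm r}$, $t>0$, for each sign with $J_\pm\ne0$;
\item[(c)] $r=1$ if $J_+$ or $J_-$ has non-commutative range, and also if $\tau=\sigma$.
\end{itemize}
Conversely, every such map is a morphism.
\end{theorem}

\begin{proof}
Assume first that $\sigma$ is a power mean, and choose $A$ with $\phi(A)\neq I$. The set generated by $I,A$ under $\sigma$ is commutative, so $f(X\sigma Y)=f(X)\sigma f(Y)$ holds on it. Its image is the set generated by $I,\phi(A)$ under $\tau$. Apply a character of $C^*(\phi(A))$ which takes a value $t\ne1$ at $\phi(A)$. We obtain a set of numbers which contains $1$ and $t$, is closed under $\tau$, and on which $g(x\tau y)=g(x)\tau g(y)$. Its closure has no gaps, so it contains an interval. By analyticity, the identity holds for all $x,y>0$. Now \eqref{E:pow}, applied to the scalar morphism $g$, reads $b_n\beta=b_n\beta^n$. So $\tau$ is a power mean as well, contrary to the assumption.

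Thus $\sigma$ is not a power mean, and $\phi$ is continuous by Proposition \ref{P:cont}. Let $T\ne0$ be its derivative at $I$, and fix $n\geq 2$ with $a_n\ne0$. The $n$th powers span $\A_s$, so \eqref{E:pow} shows that $b_n\neq0$. Hence $\tau$ is not a power mean, and in particular $|q|<1$. By \eqref{E:curv} and \eqref{E:KS}, the element $K=T(I)$ commutes with the range of $T$. Put $c=b_n/a_n$ and substitute $I+sX$ into \eqref{E:pow}. The coefficients of $1,s,s^2$ give
\begin{equation}\label{E:K}
K=cK^n,\qquad TX=cK^{n-1}TX,\qquad T(X^2)=cK^{n-2}(TX)^2.
\end{equation}
So the nonzero points $\lambda$ of the spectrum of $K$ satisfy $c\lambda^{n-1}=1$. They lie in $\{r,-r\}$, where $r=|c|^{-1/(n-1)}$. Note that $r=1$ if $\tau=\sigma$. Let $E_\lambda\in\B$ be the corresponding spectral projections. By \eqref{E:K}, the maps $J_\lambda=\lambda^{-1}E_\lambda T$ extend to Jordan *-homomorphisms with $J_\lambda(I)=E_\lambda$, and $T=\sum\lambda J_\lambda$. Now \eqref{E:lin} yields
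\[
\phi(A)=\sum_\lambda J_\lambda(\chi_\lambda(A))+I-\sum_\lambda E_\lambda,
\qquad \chi_\lambda(t)=k_\tau^{-1}(\lambda k_\sigma(t)).
\]

Since $\chi_\lambda(t)E_\lambda=\phi(tI)E_\lambda$, the function $\chi=\chi_\lambda$ is a scalar morphism. Apply the first equation of \eqref{E:K} to its normalization at an arbitrary point $t$. It shows that the continuous function $t\chi'(t)/\chi(t)$ takes only finitely many values. This function is therefore the constant $\lambda$, and $\chi(t)=t^\lambda$. We have proved \eqref{E:nonpower}, (a) and (b).

For the morphism $t^\lambda$, equation \eqref{E:hess} says that $p=q\lambda$. If $J_\lambda$ has non-commutative range, then multiplying \eqref{E:curv} by $E_\lambda$ gives $1-p^2=(1-q^2)\lambda^2$. The two equations imply $\lambda^2=1$, which proves (c).

For the converse, observe that (b) means $(X\sigma Y)^{\pm r}=X^{\pm r}\tau\,Y^{\pm r}$ for commuting $X,Y$, and for all $X,Y$ when $r=1$.
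\end{proof}

We turn to power means, beginning with the case that Proposition \ref{P:cont} leaves out. For a unital morphism $\phi$ we write
\[
\Phi(X)=\log\phi(e^X),\quad X\in\A_s.
\]

\begin{lemma}\label{L:geo}
Let $\phi$ be a unital morphism from a power mean $\sigma$ to a weighted geometric mean $\tau$. Then $\phi$ maps commuting elements to commuting elements. If $p\ne0$, then its range is commutative. If $p=0$, then $\Phi$ is additive on commuting elements, and
\begin{equation}\label{E:triple}
\phi(A^{-1})=\phi(A)^{-1},\qquad\phi(ABA)=\phi(A)\phi(B)\phi(A),\quad A,B\in\App.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal C\subset\A$ be a commutative $C^*$-subalgebra containing $I$. On the convex neighborhood $L_p(\mathcal C^{++})$ of $0$ in $\mathcal C_s$, the map $\psi(U)=\phi(L_p^{-1}(U))$ satisfies $\psi((1-\alpha)U+\alpha V)=\psi(U)\tau\psi(V)$. For $W=(U+V)/2$ we use the identity of Dar\'oczy and P\'ales \cite{DP},
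\[
W=(1-\alpha)\bigl((1-\alpha)W+\alpha V\bigr)+\alpha\bigl((1-\alpha)U+\alpha W\bigr).
\]
Let $X,Y$ be the images of $\psi(U),\psi(V)$ under the congruence by $\psi(W)^{-1/2}$. The identity gives $I=Y^\beta\tau X^{1-\beta}$. We also have $I=Y^\beta\tau Y^{\beta-1}$, and $\tau$ is injective in its second variable. So $X=Y^{-1}$, that is,
\begin{equation}\label{E:mid}
\psi(V)=\psi(W)\psi(U)^{-1}\psi(W).
\end{equation}
It follows that $\psi(U)=\psi(U/2)^2$. For small $U,V$, and for all $U,V$ if $p=0$, it also follows that $\psi(-U)=\psi(U)^{-1}$ and $\psi(2U+V)=\psi(U)\psi(V)\psi(U)$. Computing $\psi(2U+2V)$ in two ways, we see that $\psi(U)\psi(V)$ is normal. Its spectrum is positive, so it is self-adjoint, and $\psi(U),\psi(V)$ commute. By repeated squaring, $\psi$ has commutative range.

If $p=0$, then these formulas give the additivity of $\Phi$ on $\mathcal C_s$ and the first equation in \eqref{E:triple}. That equation, for $\phi_A$ at the point $A^{1/2}BA^{1/2}$, is the second one.

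Let $p\ne0$. We may assume that the range of $\phi$ generates $\B$. Then so does the range of each $\phi_A$, since it contains $\phi(A)^{-1}$. Hence $\phi_A(tI)$ is central, so $\phi(tA)$ and $\phi(A)$ differ by a central factor. Put $A_s=((1-s)I+sA^p)^{1/p}$. By \eqref{E:mid}, $\phi(A_s)=\phi(A)^s$ for $s=1/2$ and $s=3/4$. But $(3^{1/p}A)_{1/2}=2^{1/p}A_{3/4}$. Thus $\phi(A)^{1/2}$ and $\phi(A)^{3/4}$ differ by a central factor, and $\phi(A)$ is central.
\end{proof}

Suppose next that $\sigma,\tau$ are power means with $q\ne0$, and that $\phi$ is a non-constant unital morphism. By Propositions \ref{P:cont} and \ref{P:lin}, we have $\alpha=\beta$ and $\phi(A)^q=I+qT(L_p(A))$ with $T\ne0$. This rules out $p=0$, because $I+qTX$ cannot be positive for all $X\in\A_s$. With $S=(q/p)T$ we obtain
\begin{equation}\label{E:S}
\alpha=\beta,\qquad p\ne0,\qquad \phi(A)^q=S(A^p)+I-S(I).
\end{equation}
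Putting $A^p=tX$ and letting $t\to\infty$ and $t\to0$, we see that $S$ is positive and $S(I)\le I$. On commutative algebras any such $S$ can occur. The next result says that the non-commutative part of $S$ is a Jordan *-homomorphism.

\begin{theorem}\label{T:power}
Let $\sigma,\tau$ be power means with $|q|<1$ and $(p,q)\ne(0,0)$. Let $\phi:\App\to B(H)^{++}$ be a unital morphism with non-commutative range. Then there are a projection $E$ commuting with this range and a Jordan *-homomorphism $J:\A\to B(H)$ with $J(I)=E$, such that $(I-E)\phi$ has commutative range and one of the following holds:
\begin{itemize}
\item[(a)] $\tau=\sigma$ and $E\phi(A)=J(A)$ for all $A\in\App$;
\item[(b)] $\tau=\sigma^*$ and $E\phi(A)=J(A^{-1})$ for all $A\in\App$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{L:geo} we have $q\ne0$, so \eqref{E:S} holds. By \eqref{E:curv} and \eqref{E:KS} we have $|p|<1$ and
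\begin{equation}\label{E:nu}
S[[X,Y],Z]=\nu[[SX,SY],SZ],\qquad \nu=\frac{(1-q^2)p^2}{(1-p^2)q^2}.
\end{equation}
Put $\Delta(X,Y)=S(X\circ Y)-SX\circ SY$. Kadison's inequality for positive contractions \cite{K} says that $\Delta(X,X)\ge0$. So, by the Cauchy-Schwarz inequality,
\[
\M=\{Z\in\A_s:\Delta(Z,Z)=0\}=\{Z\in\A_s:\Delta(Z,\cdot)=0\}.
\]
For $Z\in\M$ we get $S(Z^n)=(SZ)^n$ for all $n\geq 1$, and hence $Z^2\in\M$. Thus $\M$ is a closed Jordan subalgebra.

We claim that $\M$ contains all double commutators. Identity \eqref{E:nu} holds for each of the maps $S_A=(q/p)D\phi_A(I)$, where
\[
D\phi_A(I)X=\phi(A)^{-1/2}\,D\phi(A)(A^{1/2}XA^{1/2})\,\phi(A)^{-1/2}.
\]
By \eqref{E:hess}, the derivative of $S_AX$ at $A=I$ in the direction $W$ is $p\Delta(W,X)$. Fix $X,Y\in\A_s$, and put $\delta=\ad[X,Y]$ and $\delta'=\nu\ad[SX,SY]$. Differentiating \eqref{E:nu} with respect to $A$, we obtain
\[
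\Delta(W,\delta Z)=[N,SZ]+\delta'\Delta(W,Z),
\]
where $N=\nu[\Delta(W,X),SY]+\nu[SX,\Delta(W,Y)]$. Since $\delta,\delta'$ are derivations and $S\delta=\delta'S$, we also have $\delta'\Delta(W,Z)=\Delta(\delta W,Z)+\Delta(W,\delta Z)$. For $Z=\delta W$ the two equations give
\[
\Delta(Z,Z)=-[N,SZ].
\]
By \eqref{E:nu} and \eqref{E:KS}, $S(Z^2)$ commutes with $SZ$. Hence $[[N,SZ],SZ]=0$, and \eqref{E:KS} gives $\Delta(Z,Z)=0$. This proves the claim.

Let $\mathcal I=\{U\in\M:U\circ\A_s\subset\M\}$. It is a closed Jordan ideal, because
\[
(U\circ V)\circ W-U\circ(V\circ W)=\tfrac14[[W,U],V]\in\M.
\]
For $U\in\M$ we have $\delta U\circ W=\delta(U\circ W)-U\circ\delta W\in\M$. So $\delta(\M)\subset\mathcal I$, and consequently $\delta^2(\A_s)\subset\mathcal I$.

Closed Jordan ideals of $C^*$-algebras are two-sided ideals \cite{CY}. The weak* closure of $\mathcal I$ in $\A^{**}$ is therefore $P\A^{**}_s$ for a central projection $P$. Extend $S$ to a normal map $\A^{**}\to B(H)$. By separate weak* continuity, $\Delta(PU,V)=0$ for all $U,V\in\A^{**}_s$. Hence $E=S(P)$ is a projection, $J(U)=S(PU)$ is a Jordan *-homomorphism into $EB(H)E$, and $J(U)=E\circ SU$. The last two facts force $E$ to commute with $SU$. So $J=ES$, and \eqref{E:S} gives $E\phi(A)=J(A^{p/q})$.

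The map $(I-E)S$ vanishes on $\mathcal I$, so $(I-E)\delta'^2(SY)=0$. Apply \eqref{E:KS} first with the self-adjoint element $i[SX,SY]$ and then with $SY$. We get $(I-E)[SX,SY]=0$. Thus $(I-E)\phi$ has commutative range, and therefore $J$ does not. Multiplying \eqref{E:nu} by $E$ now gives $\nu=1$, that is, $p=\pm q$. Together with $\alpha=\beta$, this is the assertion.
\end{proof}

It remains to consider a unital morphism $\phi$ between two weighted geometric means. Let $\G$ be the group of all finite products of elements of $\App$. Given a factorization $G=A_1\cdots A_n$, put $G'=\phi(A_1)\cdots\phi(A_n)$. By \eqref{E:triple},
\begin{equation}\label{E:action}
\phi(GXG^*)=G'\phi(X)G'^*,\quad X\in\App.
\end{equation}
Therefore the function
\[
\ell(G)=\|\log\phi(GG^*)\|=2\log\max\{\|G'\|,\|G'^{-1}\|\}
\]
satisfies $\ell(G_1G_2)\le\ell(G_1)+\ell(G_2)$ and $\ell(G^{-1})=\ell(G)$, and it vanishes on the unitaries in $\G$.

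The group $\G$ contains $I+N$ whenever $N^2=0$. Indeed, let $N=V|N|$ be the polar decomposition in $\A^{**}$. Put $M=V|N|^{1/2}\in\A$, $B=I+|N|^{1/2}$ and $G_t=I+tM$. Then $M^2=NM=0$, $BM=M$ and $MB=M+N$, so
\begin{equation}\label{E:unip}
I+tN=B^{-1}G_tBG_t^{-1}=B^{-1}\,(G_tBG_t^*)\,(G_tG_t^*)^{-1},\quad t\in\R.
\end{equation}

\begin{lemma}\label{L:nil}
Let $\phi$ be a unital morphism between weighted geometric means, and let $N\in\A$ satisfy $N^2=0$. Then $\Phi(t(N+N^*))=t\Phi(N+N^*)$ for all $t\in\R$, and
\[
\lim_{t\to0}\phi\bigl((I+tN)(I+tN)^*\bigr)=I.
\]
\end{lemma}

\begin{proof}
We may assume that $\|N\|\le1$. Consider the algebra of continuous functions from $[0,1]$ to $M_2(\C)$ which are scalar at $0$, and denote the variable by $x$. It has a unital *-homomorphism into $\A$ which sends $h e_{12}$ to $Vh(|N|)$ whenever $h(0)=0$. Composing $\phi$ with it, we may assume that $\A$ is this algebra and $N=xe_{12}$.

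Put $Q=e_{12}+e_{21}$ and $R=e_{12}-e_{21}$. Below, $\theta,\xi,b,c$ are real continuous functions vanishing at $0$. If $|\theta|<\pi/2$, then the unitary
\[
e^{\theta R}=(I-\tan\theta\,e_{21})\operatorname{diag}(\cos\theta,1/\cos\theta)(I+\tan\theta\,e_{12})
\]
belongs to $\G$. Let $G=aI+bR+cQ$, where $a>0$ and $a^2+b^2-c^2=1$. As $RQ=-QR$, we have $G=e^{\theta R/2}e^{\xi Q}e^{\theta R/2}$ with $\tan\theta=b/a$ and $\sinh\xi=c$. Hence
\begin{equation}\label{E:len}
\ell(aI+bR+cQ)=2\|\Phi(\xi Q)\|,\qquad \sinh\xi=c.
\end{equation}

Now let $D=\operatorname{diag}(e^{\sqrt x/2},e^{-\sqrt x/2})$. Then
\[
De^{\theta R}D^{-1}=\cos\theta\,I+\sin\theta\cosh\sqrt x\,R+\sin\theta\sinh\sqrt x\,Q.
\]
If $|\xi(x)|\le x/2$ on $[0,1]$, then $|\sinh\xi/\sinh\sqrt x|\le\sqrt x/2$. So we can choose $\theta$ with $\sin\theta\sinh\sqrt x=\sinh\xi$, and \eqref{E:len} gives $\|\Phi(\xi Q)\|\le\ell(D)$. By the additivity in Lemma \ref{L:geo},
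\[
\|\Phi(\xi Q)\|\le\ell(D)/n\quad\text{whenever}\quad|\xi(x)|\le x/(2n)\text{ on }[0,1].
\]
In particular, the additive function $t\mapsto\Phi(txQ)$ is continuous at $0$, hence linear. Moreover, $I+tN=I+(tx/2)R+(tx/2)Q$, and \eqref{E:len} shows that $\ell(I+tN)\le2\ell(D)/n$ for $|t|\le1/n$.
\end{proof}

We can now show that, apart from the two obvious exceptions, a mean on a non-commutative algebra cannot even be embedded into a mean other than itself and its adjoint.

\begin{theorem}\label{T:embed}
Let $\A$ be non-commutative, and let $\sigma$ be neither a weighted arithmetic nor a weighted harmonic mean. If there is an injective morphism $\phi:\App\to\Bpp$ from $\sigma$ to $\tau$, then $\tau=\sigma$ or $\tau=\sigma^*$.
\end{theorem}

\begin{proof}
We may assume that $\phi$ is unital. Suppose that Theorem \ref{T:nonpower} applies. If both $J_\pm$ had commutative range, they would annihilate a nonzero element $U=[[X,Y],Z]$ of $\A_s$, and we would have $\phi(e^U)=I$. So $r=1$, and (b) in that theorem gives the conclusion.

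Let both means be power means. If $|q|=1$, or if the range of $\phi$ is commutative, then $\tau$ is medial on this range. Then $\sigma$ is medial on $\App$, contrary to Corollary \ref{C:medial}. So Theorem \ref{T:power} applies, unless $p=q=0$. In that last case, \eqref{E:fg} says that $\Phi(\alpha X)=\beta\Phi(X)$. By a well-known result of Kaplansky, a non-commutative $C^*$-algebra contains some $N\ne0$ with $N^2=0$. For $X=N+N^*$ we have $\Phi(X)\ne0$, and Lemma \ref{L:nil} gives $\alpha=\beta$.
\end{proof}

The exceptions are needed. If $\hat A$ denotes the function defined by $A$ on the state space of $\A$, then $A\mapsto\exp\hat A$ embeds the arithmetic mean into the geometric mean.

\begin{proof}[Proof of Theorem \ref{T:main}]
With $C=\phi(I)^{1/2}$, we reduce to the case where $\phi$ is unital.

Suppose that one of the means is not a power mean, so that \eqref{E:nonpower} holds. By surjectivity, $J_+(I)+J_-(I)=I$ and $E=J_+(I)$ is central. With $J=J_++J_-$ we have
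\[
\phi(A)=EJ(A)^r+(I-E)J(A)^{-r}.
\]
So $J$ maps $\App$ bijectively onto $\Bpp$, and it is a Jordan *-isomorphism. All three assertions now follow from (b) and (c) in Theorem \ref{T:nonpower}.

Suppose that both means are power means. By \eqref{E:S}, applied to $\phi$ and to $\phi^{-1}$, we have $p=0$ if and only if $q=0$. In that case only (i) has to be proved, and it follows from Theorem \ref{T:embed}. Otherwise \eqref{E:S} holds, and $0\le I-S(I)\le\phi(A)^q$ for all $A$. Surjectivity gives $S(I)=I$. So $S$ maps $\App$ bijectively onto $\Bpp$, and it is a unital linear order isomorphism. By Kadison's theorem \cite[Corollary 5]{K}, such a map is a Jordan *-isomorphism $J$. Thus $\phi(A)=J(A)^{p/q}$, which proves (ii) and (iii). If $\A$ is non-commutative, then \eqref{E:curv} with $T=(p/q)J$ gives $1-p^2=(1-q^2)p^2/q^2$, that is, $p=\pm q$. Since $\alpha=\beta$, this proves (i).
\end{proof}

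Our last result concerns the isomorphisms of the weighted geometric means. Recall that simple $C^*$-algebras and von Neumann factors are prime.

\begin{theorem}\label{T:geo}
Let $\sigma$ be a weighted geometric mean, let $\phi:\App\to\Bpp$ be a unital bijective morphism from $\sigma$ to $\sigma$, and put $\Phi(X)=\log\phi(e^X)$.
\begin{itemize}
\item[(i)] The map $\Psi(X)=\ad\Phi(X)$ is real linear, and $\|\Psi(X)\|\le2\|X\|$. Modulo the centers, $\Phi$ is a linear bijection from $\A_s$ onto $\B_s$ which preserves $[[X,Y],Z]$.
\item[(ii)] If $\A,\B$ are prime, then there are a Jordan *-isomorphism $J:\A\to\B$, a sign $\epsilon=\pm1$ and a morphism $d:\App\to\Rp$ such that
\[
\phi(A)=d(A)J(A)^\epsilon,\quad A\in\App.
\]
\item[(iii)] If $\A=\B=B(H)$ with $H$ infinite dimensional, then $d=1$. In particular, $\phi$ is continuous.
\end{itemize}
\end{theorem}

The proof uses two known results. Let $\omega(X)$ denote the diameter of the spectrum of $X$. Then $\omega(\log(A^{-1/2}BA^{-1/2}))$ is Hilbert's metric on the set of rays of $\App$. By a theorem of Roelands and Wortel \cite{RW}, every bijective isometry between two such metric spaces is induced by a map $A\mapsto CJ(A)^{\pm1}C$, with $C\in\Bpp$ and a Jordan *-isomorphism $J$.

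The second result is due to Vrbov\'a \cite{V}. Let $L$ be a generalized scalar operator on a Banach space $\mathcal X$, that is, one with a continuous $C^\infty(\C)$ functional calculus. Then
\begin{equation}\label{E:vrbova}
\bigcap_{\lambda\in\C}\ \bigcap_{n\ge1}(L-\lambda)^n\mathcal X=\{0\}.
\end{equation}
This applies to $L=e^\Lambda$ if $\Lambda$ is bounded and all $e^{it\Lambda}$, $t\in\R$, are isometries. Indeed, $\Lambda$ then has real spectrum, and the Fourier transform provides the functional calculus.

\begin{proof}[Proof of Theorem \ref{T:geo}]
As $\phi$ is onto, \eqref{E:action} determines $G'$ up to a central unitary factor. Hence $\rho(G)(Y)=G'YG'^{-1}$ defines a homomorphism $\rho$ from $\G$ into the group of bounded algebra automorphisms of $\B$, and $\rho(e^X)=e^{\Psi(X)}$.

Let $N^2=0$. In \eqref{E:unip} we have $G_tBG_t^*=B^{1/2}(I+tM_1)(I+tM_1)^*B^{1/2}$, where $M_1=B^{-1/2}MB^{1/2}$ has square zero. So \eqref{E:triple} and Lemma \ref{L:nil} show that the one-parameter group $\rho(I+tN)$ is norm continuous. Consequently,
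\[
\rho(I+tN)=e^{t\Theta(N)},\quad t\in\R,
\]
with $\Theta(N)$ in the Banach space $\mathcal D$ of bounded derivations of $\B$.

If $\Theta(N)=0$, then $\phi((I+N)(I+N)^*)$ is central by \eqref{E:action}. Since $\phi^{-1}$ preserves commutativity, $(I+N)(I+N)^*$ commutes with $N$. This reads $N^*N+NN^*N=NN^*$. Multiplying by $N$ from the left gives $NN^*N=0$. Thus $\Theta(N)=0$ only for $N=0$.

Let $\pi$ be a *-homomorphism of $\A$ onto a nonzero prime $C^*$-algebra. We claim that
\begin{equation}\label{E:omega}
\omega(\pi(X))\le\omega(\Phi(X)),\quad X\in\A_s.
\end{equation}
Write $w=\omega(\Phi(X))$. Assume, on the contrary, that the spectrum of $\pi(X)$ contains points $s,t$ with $t-s>w+2\varepsilon$ for some $\varepsilon>0$. Choose continuous real functions $u,v$, supported within distance $\varepsilon$ of $t$ and $s$ respectively, with $u(t)=v(s)=1$. Let $\V$ be the closure of $u(X)\A v(X)$. Then $\V\ne\{0\}$, since $\pi(\A)$ is prime. Any product of two elements of $\V$ is zero. Hence $(I+tN_1)(I+tN_2)=I+t(N_1+N_2)$ for $N_1,N_2\in\V$, and $\Theta$ is real linear on $\V$.

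The operator $\Gamma N=e^XNe^{-X}$ is invertible on $\V$, and $\|\Gamma^{-1}\|\le e^{s-t+2\varepsilon}<e^{-w}$. So $\Gamma-\lambda$ is bijective on $\V$ for $0<\lambda\le e^w$. As $\rho$ is a homomorphism, we have $\Theta(\Gamma N)=e^\Lambda\Theta(N)$, where
\[
\Lambda\delta=[\Psi(X),\delta]=-\ad\delta(\Phi(X)),\quad\delta\in\mathcal D.
\]
Derivations vanish on scalars, so $\|\Lambda\|\le w$. Each $e^{it\Lambda}$ is the conjugation by a *-automorphism of $\B$, hence an isometry. The spectrum of $e^\Lambda$ therefore lies in $[e^{-w},e^w]$. It follows that $\Theta(\V)\subset(e^\Lambda-\lambda)^n\mathcal D$ for all $n$ and all $\lambda$ in this spectrum, and the inclusion is trivial for other $\lambda$. By \eqref{E:vrbova} we get $\Theta(\V)=\{0\}$. This contradiction proves \eqref{E:omega}.

(i) Let $\pi$ run through the irreducible representations of $\A$. Since $\|\ad\pi(X)\|\le\omega(\pi(X))$, we obtain $\|\ad X\|\le2\|\Phi(X)\|$. The same inequality for $\phi^{-1}$ is $\|\Psi(X)\|\le2\|X\|$. So the restriction of $\rho$ to $\App$ is continuous at $I$. It is then continuous everywhere, because $\rho(A^{1/2}XA^{1/2})=\rho(A^{1/2})\rho(X)\rho(A^{1/2})$.

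Apply $\rho$ to the Lie-Trotter formula $e^{X+Y}=\lim_n(e^{X/2n}e^{Y/n}e^{X/2n})^n$, and use $\Psi(X/n)=\Psi(X)/n$. We get $e^{\Psi(X+Y)}=e^{\Psi(X)+\Psi(Y)}$. Thus $\Psi$ is additive near $0$, hence additive, and hence real linear by boundedness. For small $X,Y$ we also have
\[
\Psi(\log(e^Xe^Ye^X))=\log(e^{\Psi(X)}e^{\Psi(Y)}e^{\Psi(X)}).
\]
The terms of degree two in $X$ and one in $Y$ give $\Psi([X,[X,Y]])=[\Psi(X),[\Psi(X),\Psi(Y)]]$. By polarization and the Jacobi identity, $\Psi$ preserves all double commutators. Finally, $\Psi(X)=0$ exactly when $X$ is central, since $\phi$ and $\phi^{-1}$ preserve commutativity. This proves (i).

(ii) Use \eqref{E:omega} with $\pi$ the identity, for $\phi$ and for $\phi^{-1}$. We get $\omega(\Phi(X))=\omega(X)$. Applied to all the maps $\phi_A$, this says that $\phi$ induces a bijective isometry for Hilbert's metric. As $\phi(I)=I$, the theorem of Roelands and Wortel gives $\phi(A)=d(A)J(A)^\epsilon$ with a scalar function $d$. It is a morphism because $(sA)\sigma(tB)=(s\sigma t)(A\sigma B)$.

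(iii) By Lemma \ref{L:geo} and \eqref{E:action}, applied to $d$, the function $\eta(X)=\log d(e^X)$ is additive on commuting elements and invariant under conjugation by unitaries in $\G$. For a partial isometry $V$ with $V^2=0$, the element $(I+V)(I-V^*)(I+V)$ is such a unitary, and it agrees with $V$ on the initial space of $V$. So $\eta$ takes the same value at two unitarily equivalent self-adjoint operators which act on mutually orthogonal subspaces and are extended by zero.

Write $H=H_0\oplus H_1\oplus\cdots$ with $\dim H_j=\dim H$, and let $X$ act on $H_1$. The operators $Y=X\oplus X\oplus\cdots$ on $\bigoplus_{j\ge1}H_j$ and $Y-X$ on $\bigoplus_{j\ge2}H_j$ are equivalent to one and the same operator on $H_0$. Hence $\eta(X)=\eta(Y)-\eta(Y-X)=0$. By the spectral theorem, every self-adjoint operator has a reducing subspace of dimension and codimension $\dim H$. So it is the sum of two commuting operators of the kind just considered, and $\eta=0$.
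\end{proof}

We close with two questions on the geometric mean which our arguments leave open. First, does Theorem \ref{T:geo}(ii) have a counterpart for arbitrary $C^*$-algebras, with a formula of the same kind in each irreducible representation of $\B$? Second, is every unital morphism of the geometric mean, bijective or not, continuous modulo the center of the algebra generated by its range? Lemma \ref{L:nil} needs no bijectivity, but our bound for $\Psi$ came from the inverse map.

\end{document}
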